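\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{{\Large A short proof of provable $\Sigma_1$-completeness\\ from weak derivability conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\PR}{\mathrm{Pr}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\suc}{\mathsf{s}}
\newcommand{\num}{\mathsf{num}}
\newcommand{\gdl}[1]{\ulcorner#1\urcorner}
\newcommand{\cn}[1]{\underline{#1}}
\newcommand{\D}[1]{\mathbf{D#1}}
\newcommand{\DU}[1]{\mathbf{D#1^U}}
\newcommand{\BU}{\mathbf{B_2^U}}
\newcommand{\EU}{\mathbf{E^U}}
\newcommand{\CBE}{\mathbf{CB_\exists}}
\newcommand{\SCU}{\mathbf{\Sigma_1 C^U}}

\begin{document}

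\maketitle

\begin{abstract}
Kurahashi proved that the derivability conditions $\D{1}$ and $\BU$ imply uniform provable $\Sigma_1$-completeness.
We give a short proof of this theorem which does not use the MRDP theorem.
The proof needs only that the predicate respects provable equivalence.
It also yields the second incompleteness theorem for L\"ob's consistency statement under the same conditions, and this answers a question of Kurahashi.
\end{abstract}

\section{Introduction}

Since the work of Hilbert and Bernays \cite{HB39} and L\"ob \cite{Lob55}, the second incompleteness theorem has usually been proved in two steps.
One verifies certain derivability conditions for a provability predicate $\PR_T(x)$, and then one applies a fixed point argument.
Most of the labor in the first step goes into the following statement, called uniform provable $\Sigma_1$-completeness.
\begin{description}
	\item [$\SCU$] $T \vdash \sigma(\vec{x}) \to \PR_T(\gdl{\sigma(\vec{\dot{x}})})$ for every $\Sigma_1$ formula $\sigma(\vec{x})$.
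\end{description}

Buchholz \cite{Buc93} found that $\SCU$ can be proved without looking inside $\PR_T(x)$.
It follows from the uniform versions $\DU{1}$ and $\DU{2}$ of necessitation and of closure under modus ponens (see also Rautenberg \cite{Rau10}).
Kurahashi \cite[Theorem 2.20]{Kur20} showed that closure under modus ponens is not needed: the necessitation rule $\D{1}$ and the following monotonicity rule already suffice.
\begin{description}
	\item [$\BU$] If $T \vdash \varphi(\vec{x}) \to \psi(\vec{x})$, then $T \vdash \PR_T(\gdl{\varphi(\vec{\dot{x}})}) \to \PR_T(\gdl{\psi(\vec{\dot{x}})})$.
\end{description}
The difficulty is that $\BU$ gives no way to combine $\PR_T(\gdl{\varphi})$ and $\PR_T(\gdl{\psi})$ into $\PR_T(\gdl{\varphi \land \psi})$.
A direct induction on $\Sigma_1$ formulas therefore breaks down at conjunctions and at bounded universal quantifiers.
Kurahashi removes the bounded quantifiers by the MRDP theorem, formalized in $\PA$, and passes to a disjunction of systems of equations.
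He then treats each system as a whole, by nested inductions on the maximal complexity of its terms and on the number of terms of that complexity.

In a later paper \cite{Kur25}, Kurahashi introduced the weaker rule $\EU$, which has $\leftrightarrow$ in place of $\to$.
He showed that a $\Sigma_1$ provability predicate is provably complete for $\Sigma_1$ sentences if it satisfies $\EU$ and a further condition $\CBE$ on existential quantifiers.
(We refer to \cite{Kur25} for its statements only; our comparison of proofs is with \cite{Kur20}.)

In this paper we deal with the difficulty by one definition.
Working in a model, we call a sentence \textit{neutral} if attaching it to another sentence as a conjunct never changes the truth value of the provability predicate.
Neutral sentences can be attached one after another, so they can be used freely as axioms.
The resulting theory is closed under a simple induction rule, and then the ordinary, unformalized proof of $\Sigma_1$-completeness applies to it.
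Neither the MRDP theorem nor systems of equations are needed.

Two ingredients come from earlier work.
Lemmas 3.5 and 3.6 of \cite{Kur20} carry a conjunction of equations along as a side formula, and neutrality amounts to letting the side formula be arbitrary.
Our Lemmas \ref{Lterm} and \ref{Lsigma} follow the classical proof that Robinson's arithmetic is $\Sigma_1$-complete (see \cite{TMR53,HP93}), as do the usual proofs of $\SCU$ in the presence of modus ponens \cite{Boo93,Buc93,Rau10}.

In Section \ref{Sec:DC}, we fix the setting and state the theorem, in the stronger form ``$\D{1}$ and $\EU \Rightarrow \SCU$''.
Section \ref{Sec:MT} contains the whole proof.
In Section \ref{Sec:A}, we answer Problem 2.22 of \cite{Kur20}, and we check that our hypothesis is strictly weaker than the two hypotheses of Kurahashi mentioned above.

\section{Derivability conditions}\label{Sec:DC}

Our setting is that of \cite{Kur20}.
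The theories $S$ and $T$ are consistent and recursively axiomatized in the language $\LA$ of arithmetic, and $\PA \subseteq S \subseteq T$.
The basic symbols of $\LA$ are $0$, $\suc$, $+$, $\times$ and $<$.
Symbols for other primitive recursive functions are governed by their definitions in $\PA$, and can be eliminated from $\Sigma_1$ formulas as usual.
The notation $\varphi(\vec{x})$ means that the free variables of $\varphi$ are among $\vec{x}$.

Numerals are the terms $\suc(\cdots \suc(0) \cdots)$.
We use a natural G\"odel numbering, and we recall how the dot notation is defined.
Each way of forming a term or a formula from its immediate constituents corresponds to a primitive recursive operation on codes.
The operations for $\suc$ and $\neg$ are written $\dot{\suc}$ and $\dot{\neg}$.
The code $\num(x)$ of the $x$-th numeral is defined in $\PA$ by
\begin{align}\label{eqnum}
	\num(0) = \gdl{0}, \qquad \num(\suc(x)) = \dot{\suc}(\num(x)).
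\end{align}
For each formula $\varphi(\vec{x})$, the value of $\gdl{\varphi(\vec{\dot{x}})}$ is computed, provably in $\PA$, by composing these operations along the construction of $\varphi$, with $\num(x_i)$ at each free occurrence of $x_i$.

Let $\Phi(x)$ be any $\LA$-formula.
It need not be $\Sigma_1$, and it need not be a provability predicate.

\begin{defn}
In the following conditions on $\Phi(x)$, the letters $\varphi$ and $\psi$ range over all formulas, and $\sigma$ ranges over $\Sigma_1$ formulas.
\begin{description}
	\item [$\D{1}$] If $T \vdash \varphi$, then $S \vdash \Phi(\gdl{\varphi})$.
	\item [$\BU$] If $T \vdash \forall \vec{x}\,(\varphi(\vec{x}) \to \psi(\vec{x}))$, then $S \vdash \forall \vec{x}\,(\Phi(\gdl{\varphi(\vec{\dot{x}})}) \to \Phi(\gdl{\psi(\vec{\dot{x}})}))$.
	\item [$\EU$] If $T \vdash \forall \vec{x}\,(\varphi(\vec{x}) \leftrightarrow \psi(\vec{x}))$, then $S \vdash \forall \vec{x}\,(\Phi(\gdl{\varphi(\vec{\dot{x}})}) \leftrightarrow \Phi(\gdl{\psi(\vec{\dot{x}})}))$.
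	\item [$\SCU$] $S \vdash \forall \vec{x}\,(\sigma(\vec{x}) \to \Phi(\gdl{\sigma(\vec{\dot{x}})}))$.
\end{description}
\end{defn}

\begin{thm}[Kurahashi \cite{Kur20}]\label{KT}
$\D{1}$ and $\BU \Rightarrow \SCU$.
\end{thm}

Applying $\BU$ in both directions gives $\EU$.
Hence Theorem \ref{KT} is contained in the following theorem.

\begin{thm}\label{MT}
$\D{1}$ and $\EU \Rightarrow \SCU$.
\end{thm}

\section{Proof of Theorem \ref{MT}}\label{Sec:MT}

Assume that $\Phi(x)$ satisfies $\EU$, and let $M$ be any model of $S$.
Let $\LA(M)$ be $\LA$ with a new constant $\cn{a}$ for each $a \in M$.
In this section, a sentence is an $\LA(M)$-sentence.
All sentences and all derivations are ordinary finite ones.

We give each sentence $\varphi$ a code $\#\varphi \in M$ by calculating its G\"odel number in $M$, with $\num(a)$ as the code of $\cn{a}$.
We write $\Box \varphi$ for the statement $M \models \Phi(\#\varphi)$.
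Thus for every $\LA$-formula $\varphi(\vec{x})$ and all $\vec{a} \in M$,
\begin{align}\label{eqbox}
	\Box \varphi(\vec{\cn{a}}) \iff \vec{a} \text{ satisfies } \Phi(\gdl{\varphi(\vec{\dot{x}})}) \text{ in } M.
\end{align}
The new constants do not occur in $T$, so in a derivation from $T$ they can be replaced by fresh variables.
Therefore $\EU$ and (\ref{eqbox}) show that for all sentences $\varphi$ and $\psi$,
\begin{align}\label{eqE}
	\text{if } T \vdash \varphi \leftrightarrow \psi, \text{ then } \Box \varphi \iff \Box \psi.
\end{align}

\begin{defn}
A sentence $\nu$ is \textit{neutral} if $\Box(\psi \land \nu) \iff \Box \psi$ for every sentence $\psi$.
Let $U$ be the theory obtained from $T$ by adding all neutral sentences as axioms.
\end{defn}

First, (\ref{eqE}) extends from $T$ to $U$.

\begin{lem}\label{Lext}
For all sentences $\varphi$ and $\psi$, if $U \vdash \varphi \leftrightarrow \psi$, then $\Box \varphi \iff \Box \psi$.
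\end{lem}
\begin{proof}
Let $\nu_1, \ldots, \nu_k$ be the neutral sentences used in a derivation of $\varphi \leftrightarrow \psi$.
With conjunctions associated to the left, we have
\[
	\Box \varphi \iff \Box(\varphi \land \nu_1 \land \cdots \land \nu_k) \iff \Box(\psi \land \nu_1 \land \cdots \land \nu_k) \iff \Box \psi.
\]
The outer equivalences hold by neutrality, and the middle one holds by (\ref{eqE}).
\end{proof}

Second, $U$ admits induction along $M$.
Provability in $U$ need not be definable in $M$, but each single instance of neutrality is, and this is enough.

\begin{lem}\label{Lind}
Let $\varphi(x, y)$ be an $\LA(M)$-formula, let $f \colon M \to M$ be definable in $M$ with parameters, and let $c \in M$.
Write $\varphi_b$ for $\varphi(\cn{b}, \cn{f(b)})$.
If $U \vdash \varphi_0$, and $U \vdash \varphi_b \leftrightarrow \varphi_{b+1}$ for all $b < c$, then $U \vdash \varphi_c$.
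\end{lem}
\begin{proof}
Fix a sentence $\psi$, and let
\[
	X = \{b \in M : \Box(\psi \land \varphi_b) \iff \Box \psi\}.
\]
The sentences $\psi \land \varphi_b$ are instances of a single formula, so $X$ is definable in $M$ with parameters by (\ref{eqbox}).
By Lemma \ref{Lext}, $0 \in X$, and $b \in X$ implies $b + 1 \in X$ for $b < c$.
Induction in $M$ gives $c \in X$.
Since $\psi$ was arbitrary, $\varphi_c$ is neutral, and so it is an axiom of $U$.
\end{proof}

What remains is the familiar proof of $\Sigma_1$-completeness, carried out for $U$.

\begin{lem}\label{Lterm}
Let $t$ be a closed term built from $0$, $\suc$, $+$, $\times$ and the new constants, and let $c$ be its value in $M$.
Then $U \vdash t = \cn{c}$.
\end{lem}
\begin{proof}
By induction on $t$, it is enough to show that for all $a, b \in M$, $U$ proves
\[
	0 = \cn{0}, \qquad \suc(\cn{a}) = \cn{a+1}, \qquad \cn{a} + \cn{b} = \cn{a+b}, \qquad \cn{a} \times \cn{b} = \cn{ab}.
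\]
Let $u = v$ be one of the first two equations.
By (\ref{eqnum}), the terms $u$ and $v$ have the same code.
Hence for every sentence $\psi$, the sentence $\psi \land u = v$ has the same code as $\psi \land u = u$, which is logically equivalent to $\psi$.
So $u = v$ is neutral by (\ref{eqE}).

For the other two equations, we fix $a$ and apply Lemma \ref{Lind}, with $f(b) = a + b$ and then with $f(b) = ab$.
Let $\varphi_b$ be the equation in question.
In both cases $U \vdash \varphi_0$, because $U \vdash 0 = \cn{0}$.
By the equations already obtained, $\varphi_{b+1}$ is equivalent in $U$ to
\[
	\suc(\cn{a} + \cn{b}) = \suc(\cn{a+b}) \qquad \text{and} \qquad (\cn{a} \times \cn{b}) + \cn{a} = \cn{ab} + \cn{a},
\]
respectively.
By cancellation, $U \vdash \varphi_b \leftrightarrow \varphi_{b+1}$.
\end{proof}

\begin{lem}\label{Lsigma}
If $\sigma(\vec{x})$ is a $\Sigma_1$ formula of $\LA$ and $M \models \sigma(\vec{a})$, then $U \vdash \sigma(\vec{\cn{a}})$.
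\end{lem}
\begin{proof}
Since $U$ contains $\PA$, we may assume that $\sigma$ is built from equations in $0, \suc, +, \times$ by $\land$, $\lor$, $\exists x$ and $\forall x < t$.
(Push negations inward, and write $\exists x < t\, \theta$ as $\exists x\,(x < t \land \theta)$.
Replace $t \neq u$ by $t < u \lor u < t$, and $\neg\, t < u$ by $u < \suc(t)$.
Then replace each atomic formula $t < u$ by $\exists z\,(t + \suc(z) = u)$.)
We argue by induction on $\sigma$, for all $\vec{a}$ at once.

The two sides of a true equation have the same value, so $U$ proves the equation by Lemma \ref{Lterm}.
The cases $\land$ and $\lor$ are immediate.
If $\exists x\, \theta(x)$ is true with witness $b$, then $U \vdash \theta(\cn{b})$ by the induction hypothesis, and so $U \vdash \exists x\, \theta(x)$.

Finally, suppose that $\forall x < t\, \theta(x)$ is true, and let $c$ be the value of $t$.
Let $\varphi_b$ be $\forall x < \cn{b}\ \theta(x)$.
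By Lemma \ref{Lterm}, $U$ proves $\varphi_0$ and $\varphi_{b+1} \leftrightarrow \varphi_b \land \theta(\cn{b})$.
For $b < c$, the induction hypothesis gives $U \vdash \theta(\cn{b})$, and hence $U \vdash \varphi_b \leftrightarrow \varphi_{b+1}$.
By Lemma \ref{Lind}, $U \vdash \varphi_c$.
Since $U \vdash t = \cn{c}$, we get $U \vdash \forall x < t\, \theta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\sigma(\vec{x})$ be $\Sigma_1$, and suppose $M \models \sigma(\vec{a})$.
By Lemma \ref{Lsigma}, $U \vdash \sigma(\vec{\cn{a}}) \leftrightarrow 0 = 0$.
We have $\Box(0 = 0)$ by $\D{1}$, and so $\Box \sigma(\vec{\cn{a}})$ by Lemma \ref{Lext}.
By (\ref{eqbox}), the sentence $\forall \vec{x}\,(\sigma(\vec{x}) \to \Phi(\gdl{\sigma(\vec{\dot{x}})}))$ holds in $M$.
As $M$ was an arbitrary model of $S$, this sentence is provable in $S$.
\end{proof}

\section{An application and a non-implication}\label{Sec:A}

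Let $\Con_\Phi^L$ be the sentence $\neg \Phi(\gdl{0 \neq 0})$.
Problem 2.22 of \cite{Kur20} asks whether $T$ can prove $\Con_\Phi^L$ for some $\Sigma_1$ formula $\Phi(x)$ with $\D{1}$ and $\BU$.
The lemmas above show that it cannot.

\begin{thm}\label{G2}
Let $\Phi(x)$ be a $\Sigma_1$ formula with $\D{1}$ and $\EU$.
Then $T \nvdash \Con_\Phi^L$.
\end{thm}
\begin{proof}
By the Fixed Point Lemma, take an $\LA$-sentence $\gamma$ with $\PA \vdash \gamma \leftrightarrow \neg \Phi(\gdl{\gamma})$.
Let $M$ be a model of $S + \neg \gamma$, and define $\Box$ and $U$ as in Section \ref{Sec:MT}.
The $\Sigma_1$ sentence $\Phi(\gdl{\gamma})$ holds in $M$, that is, $\Box \gamma$.
By Lemma \ref{Lsigma}, $U \vdash \Phi(\gdl{\gamma})$, and so $U \vdash \gamma \leftrightarrow 0 \neq 0$.
Lemma \ref{Lext} gives $\Box(0 \neq 0)$.
This shows $S \vdash \Con_\Phi^L \to \gamma$.

If $T$ proved $\Con_\Phi^L$, it would therefore prove $\gamma$.
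By $\D{1}$ it would also prove $\Phi(\gdl{\gamma})$, and hence $\neg \gamma$.
This is impossible because $T$ is consistent.
\end{proof}

The additional condition used in \cite{Kur25} is the following.
\begin{description}
	\item [$\CBE$] $S \vdash \exists \vec{x}\, \Phi(\gdl{\varphi(\vec{\dot{x}})}) \to \Phi(\gdl{\exists \vec{x}\, \varphi(\vec{x})})$ for every formula $\varphi(\vec{x})$.
\end{description}
It follows from $\BU$, applied to $\varphi(\vec{x}) \to \exists \vec{x}\, \varphi(\vec{x})$.
By Theorem \ref{MT}, it is not needed for provable $\Sigma_1$-completeness.
Our last proposition shows that it does not follow from $\D{1}$ and $\EU$ either.

\begin{prop}
Let $S = T = \PA$.
Some $\Sigma_1$ provability predicate of $\PA$ satisfies $\D{1}$ and $\EU$, but neither $\CBE$ nor $\BU$.
\end{prop}
\begin{proof}
Let $\PR(x)$ be the standard provability predicate of $\PA$, let $\Con$ be $\neg \PR(\gdl{0 \neq 0})$, and let $\xi$ be the false $\Sigma_1$ sentence $\PR(\gdl{\neg \Con})$.
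Put
\[
	\Psi(x) :\equiv \PR(x) \lor (\xi \land \PR(\dot{\neg} x)).
\]
This $\Sigma_1$ formula defines the same set as $\PR(x)$ in the standard model.
So it weakly represents the theorems of $\PA$ in $\PA$, and in particular it satisfies $\D{1}$.
It inherits $\EU$ from $\PR(x)$, since equivalent formulas have equivalent negations.

Let $\rho$ be a Rosser sentence for $\PA$.
The formalized Rosser theorem states that $\PA \vdash \PR(\gdl{\rho}) \lor \PR(\gdl{\neg \rho}) \to \neg \Con$ (see \cite{Smo85}).
Let $\varphi(x)$ be $x \neq 0 \land \rho$.
Since $\PA$ refutes $\varphi(0)$, we have $\PA \vdash \xi \to \exists x\, \Psi(\gdl{\varphi(\dot{x})})$.
Also $\PA \vdash \exists x\, \varphi(x) \leftrightarrow \rho$.
If $\CBE$ held, we would get $\PA \vdash \xi \to \Psi(\gdl{\rho})$, and hence $\PA \vdash \PR(\gdl{\neg \Con}) \to \neg \Con$.
L\"ob's theorem \cite{Lob55} would then give $\PA \vdash \neg \Con$, contrary to the soundness of $\PA$.
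Thus $\CBE$ fails, and so does $\BU$.
\end{proof}

\end{document}
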